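\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\oF}{\overline{F}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Alph}{\mathsf{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\trB}{\mathsf{tr}^{\mathrm{B}}}
\newcommand{\join}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Soundness of Fair Simulation for Nondeterministic and Probabilistic
B\"uchi Automata: an Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

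\begin{document}
\maketitle

\begin{abstract}
\emph{Fair simulation} is a step-by-step proof method for language inclusion
between B\"uchi automata. Urabe and Hasuo proved it sound for nondeterministic
tree automata, and for probabilistic word automata whose simulating side is
finite. They derived both results from a coalgebraic soundness theorem, whose
proof goes through lattice-theoretic progress measures. We give short proofs of
all three theorems, with no added hypotheses. The coalgebraic theorem follows
from one invariant, maintained along the approximation sequence that the
simulation itself provides. The two concrete theorems follow, without category
theory, from one classical ranking argument: in the probabilistic case, fairness
is needed only for the \emph{support} of the simulation matrix. We also show
that the probabilistic theorem does not extend to trees, answering a question of
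Urabe and Hasuo.
\end{abstract}

\section{Introduction}

A \emph{simulation} certifies that one automaton can answer every move of
another. Its basic property is \emph{soundness}: the certificate implies
language inclusion. Under the B\"uchi acceptance condition the answers must also
be \emph{fair}, so that accepting runs are answered by accepting runs. Fair
simulation goes back to Henzinger, Kupferman and Rajamani~\cite{HKR02}; it has
been studied through parity games, for words~\cite{EWS05} and for
trees~\cite{vB08}.

Urabe and Hasuo~\cite{UH17a} defined fair simulation for possibly infinite
nondeterministic tree automata and for probabilistic word automata. Their main
result is soundness in these two settings. Both cases rest on the soundness of a
coalgebraic notion, \emph{fair simulation with dividing}.

\subsection{Contributions}

We reprove the three soundness theorems at their original strength.
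\begin{enumerate}
\item For \emph{coalgebraic} simulation (Theorem~\ref{thm:coalg}, which is
\cite[Theorem~6.13]{UH17a}), the original proof builds a progress measure with
two ordinal indices for an auxiliary system of three equations. It then builds
another to return to the intended system, and it uses both soundness and
completeness of progress measures. We fix one candidate upper bound in advance
and check that the given approximants stay below it. No auxiliary system or
theory of progress measures is needed.

\item For \emph{nondeterministic tree} automata and \emph{probabilistic word}
automata (Theorems~\ref{thm:nbta} and~\ref{thm:pbwa}, which are
\cite[Theorems~3.12 and~4.13]{UH17a}), the original proofs pass through the
coalgebraic description of languages in~\cite{USH16} and then remove the
dividing in two different ways. The probabilistic case takes a further double
transfinite induction and a modification of the simulating automaton. We obtain
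both theorems from one short lemma about relations. In the probabilistic case
we apply it to the positive entries of the simulation matrix, and finish by
iterating a linear inequality.
\end{enumerate}
No result of~\cite{UH17a} or~\cite{USH16} is used. Besides textbook fixed-point
theorems and the Markov property, we need only the regularity of finite Borel
measures on metric spaces. Example~\ref{exa:tree}, which is independent of the
proofs, shows that the restriction to words is necessary in the probabilistic
case.

\subsection{Theoretical Backgrounds}

The lemma about relations (Lemma~\ref{lem:staged}) is the classical argument by
ordinal \emph{signatures}~\cite{SE89,EJ91}, familiar for fair simulation from
parity games~\cite{EWS05}. We claim no novelty for it or for its use on
nondeterministic automata. What is new, as far as we know, is that the same
lemma handles probabilistic fairness, and that the coalgebraic theorem has a
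direct proof.

Several ingredients come from~\cite{UH17a}, which is the closest earlier work.
Composites of approximants with traces occur in its Sublemma~6.15. Its
Proposition~6.24 ends with a post-fixed-point argument like ours. That
proposition and its Lemma~6.25 also separate the states that can reach
acceptance from the others, and use the fairness of finite Markov chains. The
latter property is called \emph{strong decisiveness} in~\cite{ABM07}. Forward
simulation by Kleisli arrows and by matrices is from~\cite{Has06,UH17b}.

Coinduction on the simulating side combined with induction on the simulated side
is a standard pattern. Correnson, Kuhn and Finkbeiner use it in their mechanized
treatment of nondeterministic B\"uchi word automata~\cite{CKF25}; they treat
full fair similarity in~\cite{CKF26}. Baldan, K\"onig and Padoan~\cite{BKP20}
compare solutions of general equational systems over complete lattices. The
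ordered sets in the coalgebraic theorem need not be complete lattices.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects facts on fixed points.
Sections~\ref{sec:nbta}--\ref{sec:pbwa} define the two kinds of automata and
state their soundness theorems. Section~\ref{sec:coalg} describes the
categorical setting. All three theorems are proved in Section~\ref{sec:proofs};
the two concrete proofs (Sections~\ref{sub:nondet}--\ref{sub:prob}) can be read
without Sections~\ref{sec:coalg} and~\ref{sub:div}.

\section{Preliminaries: Equational Systems}\label{sec:prelim}

\begin{defi}[equational system, solution]
An \emph{equational system} is a list of equations
$u_i=_{\eta_i}f_i(u_1,\dots,u_m)$, $1\le i\le m$, where the variables range over
posets, the $f_i$ are monotone, and $\eta_i\in\{\mu,\nu\}$. To solve it, take
the least ($\mu$) or greatest ($\nu$) fixed point of the first equation, with
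the other variables as parameters. Substitute the result in the remaining
equations, solve those in the same way, and substitute back. The resulting
tuple, when it exists, is the \emph{solution}.
\end{defi}

Thus the solution satisfies every equation, and its first $k$ components solve
the first $k$ equations with the later variables frozen at their solution
values. Over powersets the solution always exists. For a monotone map $H$ on a
powerset, the sequence $S_0=\emptyset$, $S_{\alpha+1}=H(S_\alpha)$, with unions
at limit ordinals, increases and reaches the least fixed point~\cite{CC79}.

A \emph{cppo} is a poset with a least element $\bot$ and suprema of increasing
$\omega$-chains. A monotone map is \emph{continuous} if it preserves these
suprema. By Kleene's theorem, a continuous endomap $H$ has the least fixed point
$\bigsqcup_n H^n(\bot)$.

\begin{lem}[coinduction]\label{lem:coind}
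Let $\varphi$ and $\psi$ be continuous maps of cppos, and suppose that the
system $v=_\mu\varphi(v,w)$, $w=_\nu\psi(v,w)$ has the solution $(q_1,q_2)$. Let
$\ell(w)$ be the least fixed point of $\varphi(-,w)$. If
$w\sqsubseteq\psi(\ell(w),w)$, then $\ell(w)\sqsubseteq q_1$ and
$w\sqsubseteq q_2$.
\end{lem}

\begin{proof}
The map $\ell$ is continuous, being the supremum of the increasing sequence of
continuous maps $w\mapsto\varphi(-,w)^n(\bot)$. Hence so is
$\Psi=\psi(\ell(-),-)$. The supremum of
$w\sqsubseteq\Psi(w)\sqsubseteq\Psi^2(w)\sqsubseteq\cdots$ is therefore a fixed
point of $\Psi$, and lies below the greatest one, $q_2$. Finally
$\ell(w)\sqsubseteq\ell(q_2)=q_1$.
\end{proof}

\section{Fair Simulation for Nondeterministic B\"uchi Tree Automata}
\label{sec:nbta}

For any automaton with state space $X$, we write $X_2$ for the set $\Acc$ of its
accepting states and $X_1$ for the complement; likewise $Y=Y_1\cup Y_2$.

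Let $\Sigma$ be a set of symbols $\sigma$ with finite arities $|\sigma|\ge0$. A
\emph{$\Sigma$-tree} is a possibly infinite ordered tree, labeled from $\Sigma$,
in which a node labeled $\sigma$ has $|\sigma|$ children.

\begin{defi}[NBTA and its language]
A \emph{nondeterministic B\"uchi tree automaton} (NBTA)
$\X=(X,\Sigma,\delta,I,\Acc)$ has an arbitrary set $X$ of states, subsets
$I,\Acc\subseteq X$, and transitions
$\delta(x)\subseteq\coprod_{\sigma}X^{|\sigma|}$ for each $x\in X$.

A \emph{run} on a $\Sigma$-tree assigns a state $x_n$ to each node $n$, so that
$(\sigma,x_{n_1},\dots,x_{n_k})\in\delta(x_n)$ whenever $n$ has label $\sigma$
and children $n_1,\dots,n_k$. It is \emph{accepting} if every infinite branch
carries accepting states infinitely often. Let $L(x)$ be the set of trees having
an accepting run with $x$ at the root, and let $L(\X)=\bigcup_{x\in I}L(x)$.
\end{defi}

Let $\X$ and $\Y$ be NBTAs over $\Sigma$. For $U\subseteq X\times Y$, the pairs
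from which every move can be answered within $U$ form the set
\[
G(U)=\bigl\{(x,y)\bigm|
\forall(\sigma,x_1,\dots,x_k)\in\delta_\X(x).\
\exists(\sigma,y_1,\dots,y_k)\in\delta_\Y(y).\
\forall i.\ (x_i,y_i)\in U\bigr\}.
\]
This is the composite of the three modal operators
in~\cite[Definition~3.11]{UH17a}.

\begin{defi}[fair simulation for NBTAs]
Consider the following system, where $U$ stands for
$u_1\cup u_2\cup u_3\cup u_4$.
\begin{equation}\label{eq:nbta}
\begin{aligned}
u_1&=_\nu G(U)\cap(X_1\times Y_1),&\qquad
u_2&=_\mu G(U)\cap(X_2\times Y_1),\\
u_3&=_\nu G(U)\cap(X_1\times Y_2),&
u_4&=_\nu G(U)\cap(X_2\times Y_2).
\end{aligned}
\end{equation}
A \emph{fair simulation} from $\X$ to $\Y$ is a subset of
$u_1^\sol\cup\dots\cup u_4^\sol$ that relates each $x\in I_\X$ to some
$y\in I_\Y$.
\end{defi}

\begin{thm}[soundness for NBTAs]\label{thm:nbta}
If there is a fair simulation from $\X$ to $\Y$, then $L(\X)\subseteq L(\Y)$.
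\end{thm}

The proof is in Section~\ref{sub:nondet}.

\section{Fair Simulation for Probabilistic B\"uchi Word Automata}
\label{sec:pbwa}

All matrices and vectors are nonnegative and are compared entrywise. In
particular, countable sums may be rearranged freely.

\begin{defi}[PBWA and its language]
A \emph{probabilistic B\"uchi word automaton} (PBWA)
$\X=(X,\Alph,M,\iota,\Acc)$ has a countable state space $X$, a countable
alphabet $\Alph$, matrices $M(a)\in[0,1]^{X\times X}$ for $a\in\Alph$, a row
vector $\iota\in[0,1]^X$, and a set $\Acc\subseteq X$. The vector $\iota$ and
each row of $M:=\sum_aM(a)$ must sum to at most $1$.

An \emph{execution} starts in $x$ with probability $\iota_x$. From $x$ it emits
$a$ and moves to $x'$ with probability $M(a)_{x,x'}$. With the missing
probability it stops. It is \emph{accepting} if it is infinite and visits $\Acc$
infinitely often. For $P\subseteq\Alph^\omega$ in the $\sigma$-algebra generated
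by the cylinders $w\Alph^\omega$, let $L(\X)(P)$ be the probability that the
execution is accepting and emits a word in $P$.
\end{defi}

This is the language of~\cite[Section~4.1]{UH17a}: the measure on runs used
there is the law of the execution, restricted to infinite executions.

Let $p_x$ be the probability that an execution started in $x$ is accepting, and
regard $p$ as a column vector. Acceptance does not depend on finite prefixes, so
the Markov property gives
\begin{equation}\label{eq:markov}
p=Mp\qquad\text{and}\qquad L(\X)(w\Alph^\omega)=\iota\,M(w)\,p,
\end{equation}
where $M(a_1\dots a_n)=M(a_1)\cdots M(a_n)$.

For $B\in[0,1]^{Y\times X}$, let $B_{ji}$ be its $Y_j\times X_i$ block. Let
$M_{\X,i}(a)$ consist of the rows of $M_\X(a)$ indexed by $X_i$, and similarly
for $\Y$.

\begin{defi}[fair simulation for PBWAs]\label{def:pbwa}
Let $\X$ and $\Y$ be PBWAs over $\Alph$. A matrix $A\in[0,1]^{Y\times X}$ with
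row sums at most $1$ is a \emph{fair simulation} from $\X$ to $\Y$ if the
following hold.
\begin{enumerate}
\item $\iota_\X\le\iota_\Y A$, and $A\,M_\X(a)\le M_\Y(a)\,A$ for all $a$.
\item There is an increasing sequence $(A^{(\alpha)})_{\alpha\le\oa}$ in
$[0,1]^{Y\times X}$, with $\oa\le\omega$ and $A^{(\oa)}=A$, whose members agree
with $A$ on the rows in $Y_2$, such that for all $a$:
\begin{enumerate}
\item $A_{11}^{(\alpha)}M_{\X,1}(a)\le M_{\Y,1}(a)\,A^{(\alpha)}$ for
$\alpha\le\oa$;
\item $A_{12}^{(\alpha+1)}M_{\X,2}(a)\le M_{\Y,1}(a)\,A^{(\alpha)}$ for
$\alpha<\oa$;
\item $A_{12}^{(0)}=0$, and
$A_{12}^{(\omega)}=\sup_{n<\omega}A_{12}^{(n)}$ if $\oa=\omega$.
\end{enumerate}
\end{enumerate}
\end{defi}

\begin{thm}[soundness for PBWAs]\label{thm:pbwa}
If $Y$ is finite and there is a fair simulation from $\X$ to $\Y$, then
$L(\X)(P)\le L(\Y)(P)$ for every measurable $P\subseteq\Alph^\omega$.
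\end{thm}

The proof is in Section~\ref{sub:prob}.

\section{Coalgebraic Background}\label{sec:coalg}

Let $T$ be a monad and $F$ an endofunctor on a category with finite products and
coproducts. Suppose that $F$ has a final coalgebra $\zeta\colon Z\cong FZ$ and a
lifting $\oF$ to the Kleisli category $\Kl(T)$. From now on all arrows are in
$\Kl(T)$, and composition is written by juxtaposition. Coprojections are written
$\kappa_i$ and cotuples $[u_1,u_2]$.

\begin{asm}\label{asm}
\leavevmode
\begin{enumerate}
\item Each homset is a cppo. Composition is continuous in each argument, $\oF$
is continuous on homsets, and cotupling is monotone.
\item Composition is strict: $\bot h=\bot$ and $h\bot=\bot$.
\item The monad $T$ is partially additive, with monotone codomain join.
Explicitly, the initial object of $\Kl(T)$ is also final, so that there are zero
arrows $0$; and the projections $\pi_1=[\id,0]$ and $\pi_2=[0,\id]$ out of any
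binary coproduct satisfy
\begin{equation}\label{eq:join}
\pi_1h\sqsubseteq\pi_1h'\ \text{ and }\ \pi_2h\sqsubseteq\pi_2h'
\quad\Longrightarrow\quad h\sqsubseteq h'.
\end{equation}
\end{enumerate}
\end{asm}

The \emph{codomain join} $\join{h_1,h_2}$, if it exists, is the unique $h$ with
$\pi_ih=h_i$ for $i=1,2$. Cotupling has the monotone inverse
$u\mapsto(u\kappa_1,u\kappa_2)$, so it is an order isomorphism and hence
continuous.

For $u\colon X\to Z$ put $u^\sharp=\zeta^{-1}\,\oF u\colon FX\to Z$, regarding
$\zeta$ as a Kleisli arrow. The operation $(-)^\sharp$ is continuous, and
functoriality gives
\begin{equation}\label{eq:sharp}
u^\sharp\,\oF h=(uh)^\sharp.
\end{equation}

\begin{defi}[B\"uchi $(T,F)$-system and its trace, \cite{USH16}]
A \emph{B\"uchi $(T,F)$-system} $\X=((X_1,X_2),c,s)$ consists of an object
$X=X_1+X_2$ and arrows $c\colon X\to FX$ and $s\colon1\to X$. Write
$c_i=c\kappa_i$. If the system
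\begin{equation}\label{eq:trace}
u_1=_\mu[u_1,u_2]^\sharp c_1,\qquad u_2=_\nu[u_1,u_2]^\sharp c_2
\qquad(u_i\colon X_i\to Z)
\end{equation}
has a solution $(p_1,p_2)$, the \emph{trace} of $\X$ is $\trB(\X)=[p_1,p_2]\,s$.
\end{defi}

\section{Soundness Proofs}\label{sec:proofs}

\subsection{Coalgebraic Fair Simulation with Dividing}\label{sub:div}

Let $\X=((X_1,X_2),c,s)$ and $\Y=((Y_1,Y_2),d,t)$ be B\"uchi $(T,F)$-systems.
For $h\colon Y\to X$, write $h_{ji}=\pi_ih\kappa_j\colon Y_j\to X_i$.

\begin{defi}[fair simulation with dividing]\label{def:div}
Let $\oa$ be an ordinal. An arrow $f\colon Y\to X$ is an \emph{$\oa$-bounded
fair simulation with dividing} from $\X$ to $\Y$ if the following hold.
\begin{enumerate}
\item $s\sqsubseteq ft$ and $cf\sqsubseteq(\oF f)\,d$.
\item There are arrows $d_{11},d_{12}\colon Y_1\to FY$ (the \emph{dividing})
with $[\id,\id]\join{d_{11},d_{12}}=d_1$, and an increasing sequence
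$(f^{(\alpha)}\colon Y\to X)_{\alpha\le\oa}$ with $f^{(\oa)}=f$ and
$f^{(\alpha)}\kappa_2=f\kappa_2$ for all $\alpha$, such that:
\begin{enumerate}
\item $c_1f_{11}^{(\alpha)}\sqsubseteq(\oF f^{(\alpha)})\,d_{11}$ for
$\alpha\le\oa$;
\item $c_2f_{12}^{(\alpha+1)}\sqsubseteq(\oF f^{(\alpha)})\,d_{12}$ for
$\alpha<\oa$;
\item $f_{12}^{(0)}=\bot$, and for each limit $\lambda\le\oa$ the supremum
$\bigsqcup_{\beta<\lambda}f_{12}^{(\beta)}$ exists and lies above
$f_{12}^{(\lambda)}$.
\end{enumerate}
\end{enumerate}
\end{defi}

This is~\cite[Definition~6.12]{UH17a}, with the name $f^{(\alpha)}$ given to
$[\join{f_{11}^{(\alpha)},f_{12}^{(\alpha)}},\join{f_{21},f_{22}}]$.

\begin{thm}[coalgebraic soundness]\label{thm:coalg}
Under Assumption~\ref{asm}, suppose that \eqref{eq:trace} has a solution for
$\X$ and for $\Y$. Suppose also that, for each limit $\lambda\le\oa$,
post-composition preserves those suprema of increasing $\lambda$-sequences that
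exist. If there is an $\oa$-bounded fair simulation with dividing from $\X$ to
$\Y$, then $\trB(\X)\sqsubseteq\trB(\Y)$.
\end{thm}

Each hypothesis is among those of~\cite[Assumption~6.11 and
Theorem~6.13]{UH17a}. The dividing enters the proof through the following
observation.

\begin{lem}\label{lem:add}
Let $h\colon Y_1\to X$, $u_i\colon X_i\to Z$ and $e\colon FY\to Z$. If
$u_i\pi_ih\sqsubseteq e\,d_{1i}$ for $i=1,2$, then
$[u_1,u_2]\,h\sqsubseteq e\,d_1$.
\end{lem}

\begin{proof}
Zero arrows are absorbing, so $\pi_i(u_1+u_2)=u_i\pi_i$ and $\pi_i(e+e)=e\pi_i$.
By \eqref{eq:join}, the hypothesis therefore gives
$(u_1+u_2)\,h\sqsubseteq(e+e)\join{d_{11},d_{12}}$. Post-compose with
$[\id,\id]$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:coalg})]
Let $p=[p_1,p_2]$ and $q=[q_1,q_2]$ be the solutions of \eqref{eq:trace} for
$\X$ and $\Y$; in particular $p=p^\sharp c$. Our candidate upper bound for $pf$
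is
\[
g=[\ell(w),w]\colon Y\to Z,
\]
where $w=pf\kappa_2$ and $\ell(w)$ is the least fixed point of
$v\mapsto[v,w]^\sharp d_1$. For any $v\sqsubseteq p_1$ and $\alpha\le\oa$ we
have
\begin{equation}\label{eq:star}
vf_{11}^{(\alpha)}\sqsubseteq g^\sharp d_{11}\ \text{ and }\
p_2f_{12}^{(\alpha)}\sqsubseteq g^\sharp d_{12}
\quad\Longrightarrow\quad[v,p_2]\,f^{(\alpha)}\sqsubseteq g.
\end{equation}
Indeed, on $Y_1$ this is Lemma~\ref{lem:add}, because $g^\sharp d_1=\ell(w)$. On
$Y_2$ it follows from $[v,p_2]f\kappa_2\sqsubseteq pf\kappa_2=w$.

We prove the following invariant by induction on $\alpha\le\oa$:
\[
p_2f_{12}^{(\alpha)}\sqsubseteq g^\sharp d_{12}
\qquad\text{and}\qquad pf^{(\alpha)}\sqsubseteq g.
\]
The first inequality holds at $0$ and at limits by Condition~(2c), since
post-composition with $p_2$ preserves $\bot$ and the supremum in question. At a
successor, Condition~(2b) and \eqref{eq:sharp} give
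\[
p_2f_{12}^{(\beta+1)}=p^\sharp c_2f_{12}^{(\beta+1)}
\sqsubseteq(pf^{(\beta)})^\sharp d_{12}\sqsubseteq g^\sharp d_{12}.
\]
For the second inequality, write $p_1=\bigsqcup_nv_n$ with $v_0=\bot$ and
$v_{n+1}=[v_n,p_2]^\sharp c_1$. Then
$v_nf_{11}^{(\alpha)}\sqsubseteq g^\sharp d_{11}$ for all $n$. This holds for
$n=0$ by strictness, and if it holds for $n$, then Condition~(2a),
\eqref{eq:sharp} and \eqref{eq:star} give
\[
v_{n+1}f_{11}^{(\alpha)}
\sqsubseteq\bigl([v_n,p_2]f^{(\alpha)}\bigr)^\sharp d_{11}
\sqsubseteq g^\sharp d_{11}.
\]
By continuity $p_1f_{11}^{(\alpha)}\sqsubseteq g^\sharp d_{11}$, and
\eqref{eq:star} with $v=p_1$ completes the induction.

At $\alpha=\oa$ the invariant gives $pf\sqsubseteq g$. Hence, by Condition~(1),
\[
w=p^\sharp cf\kappa_2\sqsubseteq(pf)^\sharp d_2\sqsubseteq[\ell(w),w]^\sharp d_2.
\]
Lemma~\ref{lem:coind} now yields $g\sqsubseteq q$, and so
$ps\sqsubseteq pft\sqsubseteq gt\sqsubseteq qt$.
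\end{proof}

\subsection{The Nondeterministic Case}\label{sub:nondet}

\begin{lem}[ranking]\label{lem:staged}
Let $\X$ and $\Y$ be NBTAs, and let $(R_\alpha)_{\alpha\le\oa}$ be an increasing
sequence of subsets of $X\times Y$. Put $R=R_{\oa}$, and let the \emph{rank} of
a pair in $R$ be the least $\alpha$ such that $R_\alpha$ contains it. Suppose
that each $(x,y)\in R$, say of rank $\alpha$, satisfies:
\begin{enumerate}
\item[\upshape(R1)] if $y\in Y_2$, then $(x,y)\in G(R)$;
\item[\upshape(R2)] if $y\in Y_1$ and $x\in X_1$, then $(x,y)\in G(R_\alpha)$;
\item[\upshape(R3)] if $y\in Y_1$ and $x\in X_2$, then $(x,y)\in G(R_\beta)$ for
some $\beta<\alpha$.
\end{enumerate}
Then $L(x)\subseteq L(y)$ for all $(x,y)\in R$.
\end{lem}

\begin{proof}
Take an accepting run $(x_n)_n$ with $x$ at the root. Starting with $y$ at the
root, build a run $(y_n)_n$ on the same tree, with $(x_n,y_n)\in R$, by
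answering each transition as the applicable clause permits. Suppose that along
some infinite branch $y_n$ eventually stays in $Y_1$. From then on the rank of
$(x_n,y_n)$ never increases, and it decreases after each of the infinitely many
nodes with $x_n\in X_2$. This is impossible for ordinals, so $(y_n)_n$ is
accepting.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:nbta})]
Freeze $V=u_3^\sol\cup u_4^\sol$ in \eqref{eq:nbta}. For
$S\subseteq X_2\times Y_1$, let $N(S)$ be the greatest solution $u_1$ of the
first equation when $u_2=S$, and put $W(S)=N(S)\cup S\cup V$. Then $W$ is
monotone, and $u_2^\sol$ is the least fixed point of
$S\mapsto G(W(S))\cap(X_2\times Y_1)$. Let $(S_\alpha)_{\alpha\le\oa}$ be the
iteration of this map from $\emptyset$ up to $u_2^\sol$, and put
$R_\alpha=W(S_\alpha)$. Thus $R=u_1^\sol\cup\dots\cup u_4^\sol$.

The last two equations give (R1), and $N(S_\alpha)\subseteq G(R_\alpha)$ gives
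(R2). A pair in $X_2\times Y_1$ first appears at a successor stage, so
$S_{\beta+1}\subseteq G(R_\beta)$ gives (R3). Each $x\in I_\X$ is $R$-related to
some $y\in I_\Y$, and Lemma~\ref{lem:staged} applies.
\end{proof}

\subsection{The Probabilistic Case}\label{sub:prob}

The \emph{support} of a PBWA is the NBTA with the same states and accepting
states, in which every letter is unary and $(a,x')\in\delta(x)$ means
$M(a)_{x,x'}>0$. Let $A$ be a fair simulation from $\X$ to $\Y$, and let $p$ and
$q$ be the vectors of acceptance probabilities of $\X$ and $\Y$. Let
$C\subseteq Y$ be the set of states from which $Y_2$ is reachable, in zero or
more steps, in the support of $\Y$.

\begin{lem}\label{lem:support}
If $A_{y,x}>0$ and $p_x>0$, then $y\in C$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:staged} to the two supports, with
$R_\alpha=\{(x,y)\mid A^{(\alpha)}_{y,x}>0\}$.

Let $A_{y,x}>0$. If $M_\X(a)_{x,x'}>0$, then the $(y,x')$-entry of $A\,M_\X(a)$
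is positive. By Condition~(1) of Definition~\ref{def:pbwa}, so is that of
$M_\Y(a)\,A$. Hence some $y'$ has $M_\Y(a)_{y,y'}>0$ and $A_{y',x'}>0$. This
proves (R1). Reading positive entries in the same way, Condition~(2a) gives
(R2), and Condition~(2b) gives $R_{\beta+1}\cap(X_2\times Y_1)\subseteq
G(R_\beta)$. The latter is (R3), since by Condition~(2c) no pair in
$X_2\times Y_1$ has rank $0$ or $\omega$.

Almost every execution uses only transitions of positive probability. So if
$p_x>0$, the support of $\X$ has an accepting run from $x$. By
Lemma~\ref{lem:staged}, the support of $\Y$ has one from $y$, whence $y\in C$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:pbwa})]
We first show that $Ap\le q$. Let $\mathbf{1}_C$ be the indicator vector of $C$.
The row sums of $A$ are at most $1$, so $Ap\le\mathbf{1}_C$ by
Lemma~\ref{lem:support}. Also $Ap=A\,M_\X\,p\le M_\Y\,Ap$, by \eqref{eq:markov}
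and Condition~(1). Iterating,
\[
Ap\le M_\Y^n\,\mathbf{1}_C\qquad\text{for all }n.
\]
The $y$-entry on the right is the probability that an execution from $y$ is in
$C$ at time $n$. No transition of positive probability enters $C$ from outside.
So, as $n\to\infty$, this tends to the probability that the execution is
infinite and always stays in $C$.

Almost every such execution is accepting. Indeed, $Y$ is finite, so there are
$k$ and $\varepsilon>0$ such that from every state in $C$ the set $Y_2$ is
reached within $k$ steps with probability at least $\varepsilon$. The
probability of staying in $C\setminus Y_2$ from time $m$ to time $m+jk$ is then
at most $(1-\varepsilon)^j$. Staying there forever from some time on thus has
probability $0$. This proves $Ap\le q$.

For each finite word $w$, Condition~(1) and \eqref{eq:markov} now give
\[
L(\X)(w\Alph^\omega)=\iota_\X M_\X(w)\,p
\le\iota_\Y A\,M_\X(w)\,p
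\le\iota_\Y M_\Y(w)\,Ap
\le\iota_\Y M_\Y(w)\,q=L(\Y)(w\Alph^\omega).
\]
Every open subset of the metrizable space $\Alph^\omega$ is a countable disjoint
union of cylinders, so the inequality holds on open sets, and the measurable
sets are the Borel sets. For a finite Borel measure on a metric space, the
measure of a Borel set is the infimum of the measures of its open
supersets~\cite[Theorem~1.1]{Bil99}. The inequality therefore holds for every
measurable $P$.
\end{proof}

\begin{rem}
The approximation sequence was used only to obtain Lemma~\ref{lem:support}, and
finiteness of $Y$ only to see that almost every infinite execution within $C$ is
accepting. Either hypothesis can be replaced by the corresponding conclusion.
\end{rem}

Finiteness cannot simply be dropped~\cite[Example~6.27]{UH17a}. Whether the
restriction to words can be dropped is left open in~\cite[Section~6.4]{UH17a}.
The question concerns fair simulation \emph{without dividing}, that is,
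Definition~\ref{def:div} with no dividing and with $d_1$ in place of both
$d_{11}$ and $d_{12}$. The answer is negative.

\begin{exa}[probabilistic tree automata]\label{exa:tree}
Take the sub-Giry monad of subprobability measures and $FX=X\times X$, so that
there is one binary symbol and $(\oF h)(y,y')=h(y)\otimes h(y')$. Here $Z$ is a
singleton and traces are numbers in $[0,1]$. Let $X_i=\{x_i\}$ and
$Y_i=\{y_i\}$, and let $m$ be the uniform distribution on $X$. Writing $\delta$
for Dirac measures, put
\begin{gather*}
s=m,\qquad c(x_1)=c(x_2)=m\otimes m,\\
t=\delta_{y_1},\qquad
d(y_1)=\tfrac23\delta_{(y_1,y_1)}+\tfrac13\delta_{(y_2,y_2)},\qquad
d(y_2)=\delta_{(y_2,y_2)}.
\end{gather*}
Let $f(y_1)=f(y_2)=m$. Condition~(1) holds with equalities. Take $\oa=2$ and
$f^{(k)}(y_1)=\theta_km$, with $(\theta_0,\theta_1,\theta_2)=(0,\frac23,1)$.
Condition~(2c) is clear. Conditions~(2a) and~(2b) without dividing ask that
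$\theta_k/2$ and $\theta_{k+1}/2$, respectively, be at most
$(2\theta_k^2+1)/3$. These bounds are $\frac13,\frac{17}{27},1$, so both
conditions hold.

For $\X$, both right-hand sides of \eqref{eq:trace} are $((u_1+u_2)/2)^2$. When
$u_2=1$ the first equation forces $u_1=1$, so the solution is $(1,1)$. For $\Y$
the equations are $u_1=_\mu\frac23u_1^2+\frac13u_2^2$ and $u_2=_\nu u_2^2$, with
solution $(\frac12,1)$. Thus $\trB(\X)=1>\frac12=\trB(\Y)$, although both
systems are finite.
\end{exa}

\section{Conclusions and Future Work}

We proved the three soundness theorems of~\cite{UH17a} directly. The coalgebraic
proof is an induction along the given approximants, followed by one use of
coinduction. The two concrete proofs share a ranking lemma, because the fairness
of a simulation matrix is needed only through its zero pattern.

\subsection{Future Work}

The ranking lemma suggests a treatment of probabilistic \emph{parity} automata
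through supports, although the set $C$ would need a finer replacement. For
probabilistic tree automata, Example~\ref{exa:tree} shows that the dividing
cannot be omitted altogether. It would be useful to find a weaker requirement
that keeps soundness.

\begin{thebibliography}{EWS05}

\bibitem[ABM07]{ABM07}
P.~A. Abdulla, N.~Ben Henda, and R.~Mayr.
Decisive Markov chains.
\emph{Logical Methods in Computer Science}, 3(4), 2007.

\bibitem[Bil99]{Bil99}
P.~Billingsley.
\emph{Convergence of Probability Measures}. Wiley, 2nd edition, 1999.

\bibitem[BKP20]{BKP20}
P.~Baldan, B.~K\"onig, and T.~Padoan.
Abstraction, up-to techniques and games for systems of fixpoint equations.
In \emph{CONCUR 2020}. Full version: arXiv:2003.08877.

\bibitem[CC79]{CC79}
P.~Cousot and R.~Cousot.
Constructive versions of Tarski's fixed point theorems.
\emph{Pacific J. Math.}, 82(1):43--57, 1979.

\bibitem[CKF25]{CKF25}
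A.~Correnson, I.~Kuhn, and B.~Finkbeiner.
Almost fair simulations.
In \emph{ICFP 2025}. Also arXiv:2605.26698.

\bibitem[CKF26]{CKF26}
A.~Correnson, I.~Kuhn, and B.~Finkbeiner.
Completing almost fair simulations.
In \emph{ITP 2026}, LIPIcs 382, article 20, 2026.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377.

\bibitem[EWS05]{EWS05}
K.~Etessami, T.~Wilke, and R.~A. Schuller.
Fair simulation relations, parity games, and state space reduction for B\"uchi
automata.
\emph{SIAM J. Comput.}, 34(5):1159--1175, 2005.

\bibitem[Has06]{Has06}
I.~Hasuo.
Generic forward and backward simulations.
In \emph{CONCUR 2006}, LNCS 4137, pages 406--420.

\bibitem[HKR02]{HKR02}
T.~A. Henzinger, O.~Kupferman, and S.~K. Rajamani.
Fair simulation.
\emph{Inf. Comput.}, 173(1):64--81, 2002.

\bibitem[SE89]{SE89}
R.~S. Streett and E.~A. Emerson.
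An automata theoretic decision procedure for the propositional mu-calculus.
\emph{Inf. Comput.}, 81(3):249--264, 1989.

\bibitem[UH17a]{UH17a}
N.~Urabe and I.~Hasuo.
Fair simulation for nondeterministic and probabilistic B\"uchi automata: a
coalgebraic perspective.
\emph{Logical Methods in Computer Science}, 13(3:20), 2017. arXiv:1606.04680.

\bibitem[UH17b]{UH17b}
N.~Urabe and I.~Hasuo.
Quantitative simulations by matrices.
\emph{Inf. Comput.}, 252:110--137, 2017.

\bibitem[USH16]{USH16}
N.~Urabe, S.~Shimizu, and I.~Hasuo.
Coalgebraic trace semantics for B\"uchi and parity automata.
In \emph{CONCUR 2016}, LIPIcs 59, pages 24:1--24:15.

\bibitem[vB08]{vB08}
T.~von Bomhard.
\emph{Minimization of tree automata}.
BSc thesis, Universit\"at des Saarlandes, 2008.

\end{thebibliography}

\end{document}
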